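\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\logit}{logit}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Exponential Random Graphs, Block Models,\\ and Consistency under Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which exponential random graph models are asymptotically consistent under sampling of nodes. The sufficient statistics may be any fixed finite list of subgraph counts, and the parameters may depend arbitrarily on the size of the network. We show that an infinite exchangeable network without deterministic ties can be approximated in total variation by such models if and only if it is a finite mixture of stochastic block models. In particular, the latent labels of a block model can be replaced by finitely many subgraph counts, with an error below any prescribed power of the network size. For every other graphon model without deterministic ties, the distance to the best exponential random graph model tends to one. Exact consistency, or asymptotic consistency with subgraphs on at most four vertices, is possible only for the Erd\H{o}s--R\'enyi model.\\

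\noindent\textbf{Keywords:} Ax--Schanuel theorem, exchangeable arrays, exponential random graph model, extendability, graphon, Landau's theorem, projectivity, stochastic block model.
\end{abstract}

\section{Introduction}
Two constructions account for most statistical models of exchangeable networks. An exponential random graph model (ERGM) specifies the probability of a network through counts of ties, stars, triangles and other small subgraphs \citep{fs86,sprh06}. A graphon model attaches a latent variable to each node and draws the ties independently given these variables. The first has observable sufficient statistics, but it is defined separately for each network size. The second is consistent under sampling, meaning that a subnetwork follows the same model as the whole. Indeed, every consistent exchangeable system is a mixture of graphon models \citep{ald81,dj08}.

One would like to have both properties. \citet{sr13} proved that an exponential family is consistent, with the same parameter at all sizes, precisely when its statistics have separable increments. The usual ERGMs violate this condition. \citet{lrs18} observed that every positive exchangeable distribution on $n$ nodes is an ERGM if all subgraph counts are admitted. They allowed the parameters to change with $n$, and found that the nontrivial undirected Markov structures are still incompatible with consistency; see also \citet{lrs19}, and \citet{ms22} for two-variable Markov logic networks. These results leave open whether a richer, but fixed, list of subgraph counts could succeed. They also leave open whether the inconsistency could be made too small for any test to detect.

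The goal of this article is to answer both questions. We say that an ERGM has order $r$ if its statistics are counts of subgraphs with at most $r$ vertices, and we place no restriction on how its parameters vary with $n$. For infinite exchangeable networks in which no tie can be predicted with certainty from the others, our contributions are the following.
\begin{itemize}
\item Every finite mixture of stochastic block models, with its labels unobserved, is asymptotically equal in total variation to an ERGM of fixed order. Hence there are asymptotically consistent ERGMs with strongly dependent ties.
\item No other network has this property. For a graphon model that is not a block model, the total variation distance to the ERGMs of any fixed order tends to one, and the Kullback--Leibler divergence grows at least linearly in $n$.
\item Outside the Erd\H{o}s--R\'enyi model, the error at a fixed order cannot decay faster than polynomially, and at order four it cannot tend to zero.
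\end{itemize}

Block models have appeared before in the asymptotic theory of ERGMs. Under the dense scaling of the parameters, \citet{cd13} showed that an ERGM concentrates in the cut metric near the solutions of a variational problem, and \citet{eg18} coupled it with a mixture of block models so that a small fraction of the ties differ. \citet{rrs14} conjectured that entropy-maximizing graphons are step functions; see \citet{krrs17} for star models and \citet{arw26} for recent work under regularity conditions. That literature concerns much weaker notions of closeness, and it gives neither direction of our classification. With unrestricted parameters, a large quadratic penalty makes an ERGM converge in the cut metric to any finitely forcible graphon, and these need not be step functions \citep{ls11}. Our argument uses no variational problem. We derive two functional identities from the fluctuations of the likelihood, and we solve them by complex analysis.

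We do not treat sparse limits, covariates, or statistics of unbounded order, such as stars of all sizes. We return to these restrictions in the discussion.

Section~\ref{sec:prelim} introduces the terminology and two probabilistic tools, and Section~\ref{sec:results} states the results. In Section~\ref{sec:construction} we represent block models as ERGMs. We derive the functional identities in Section~\ref{sec:identities} and solve them in Section~\ref{sec:rigidity}. Section~\ref{sec:consistent} deals with mixtures and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exchangeable networks and block models}
A network on $[n]=\{1,\dots,n\}$ is a symmetric binary array $x=(x_{ij})$ with zero diagonal. By the Aldous--Hoover theorem, every exchangeable distribution $P$ of an infinite network $X$ has a representation
\begin{equation}\label{eq:ah}
X_{ij}=1\{\xi_{ij}\le\phi(\alpha,u_i,u_j)\}.
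\end{equation}
Here $\alpha$, the $u_i$ and the $\xi_{ij}=\xi_{ji}$ are independent and uniform on $[0,1]$, and $\phi:[0,1]^3\to[0,1]$ is measurable and symmetric in its last two arguments. We write $W=\phi(\alpha,\cdot,\cdot)$ for the random graphon and $W_{ij}=W(u_i,u_j)$. The subnetwork on $[n]$ is $X^n$, and its distribution is $P_n$. The conditional distribution $P^\alpha$ of $X$ given $\alpha$ is a graphon model. The law $\mu$ of $P^\alpha$ is determined by $P$ \citep{dj08}, and we call it the \emph{mixing measure}.

We call $P$ \emph{regular} if $0<W_{12}<1$ almost surely. By Lemma~\ref{lem:info} below, $W_{12}$ is the conditional probability of a tie given the rest of the network. Regularity is thus the infinite counterpart of the positivity enjoyed by all ERGMs. It does not require $W$ to be bounded away from $0$ and $1$.

A \emph{block model} $\theta$ consists of a probability vector $\pi$ on $[q]$ with positive entries and a symmetric $q\times q$ matrix $p$ of probabilities with distinct rows. Labels $Z_i$ are drawn independently from $\pi$, and the joint distribution of network and labels is
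\[
P_\theta(x,z)=\prod_i\pi_{z_i}\prod_{i<j}p_{z_iz_j}^{x_{ij}}(1-p_{z_iz_j})^{1-x_{ij}}.
\]
The distribution $P^\theta$ of the network alone is also called a block model. These are the models given by step graphons, with $Z_i$ a function of $u_i$. An isomorphism of block models is a bijection of the blocks that preserves $\pi$ and $p$, and $\aut(\theta)$ is the number of automorphisms of $\theta$.

\subsection{Generalized $U$-statistics}
Sequences may be indexed by any infinite set of integers $n$, and the constants $c,C$ do not depend on $n$. For random variables $Y_n$ we write
\[
Y_n\prec a_n\quad\text{if}\quad\liminf_n\PP(|Y_n|\le\varepsilon_n)>0\ \text{ for some }\varepsilon_n=o(a_n).
\]
This relation is preserved by adding terms that are $o(a_n)$ in probability. We use two further properties.
\begin{enumerate}[(P1)]
\item If $Y_n\prec a_n$, and $Y_n,Y_n'$ are conditionally independent and identically distributed given some $\sigma$-field, then $Y_n-Y_n'\prec a_n$. This follows from Jensen's inequality.
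\item Suppose that $Y_n\prec a_n$ and $\E|Y_n'|=o(a_n)$. Then, for each $\alpha$ in a set of positive measure, both statements hold conditionally on $\alpha$ along a subsequence depending on $\alpha$. To see this, pass to a subsequence on which $\E(|Y_n'|\mid\alpha)/a_n\to0$ almost surely, and apply the reverse Fatou lemma to $\PP(|Y_n|\le\varepsilon_n\mid\alpha)$.
\end{enumerate}

Fix $r$. For a square integrable function $f$ of $(u_i)_{i\le r}$ and $(\xi_{ij})_{i<j\le r}$, let $S_n(f)$ be the sum of the values of $f$ over all $r$-tuples of distinct nodes in $[n]$. The next lemma combines the limit theory of \citet{jn91} with the inequality of \citet{cw01}. The latter states that a polynomial $Y$ of degree at most $r$ in Gaussian variables, with standard deviation $\sigma>0$, satisfies $\PP(|Y-c|\le\eta\sigma)\le Cr\eta^{1/r}$ for all $c$ and all $\eta>0$.

\begin{lemma}\label{lem:anti}
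Let the $f_n$ belong to a fixed finite-dimensional subspace of $L^2$, and let the $c_n$ be constants. If $S_n(f_n)-c_n\prec a_n$, then $\|S_n(f_n)-c_n\|_2=o(a_n)$.
\end{lemma}
\begin{proof}
Write $S_n=S_n(f_n)$, let $s_n$ be its standard deviation, and take $\varepsilon_n>0$ as in the definition of $\prec$. By Chebyshev's inequality it suffices to show that $s_n=O(\varepsilon_n)$. Suppose instead that $\varepsilon_n/s_n\to0$ along a subsequence.

Choose an orthonormal basis $b_0=1,b_1,\dots$ of $L^2[0,1]$ consisting of bounded functions. A nonconstant element of the product basis is described by a graph $\Gamma$ with $v(\Gamma)\le r$ vertices, whose vertices carry indices $\ge0$ and whose edges carry indices $\ge1$. Isolated vertices with index $0$ are deleted. Let $T_n(\Gamma)$ be the sum of this basis function over all injective placements of $\Gamma$ in $[n]$, divided by $n^{v(\Gamma)/2}$. These variables are orthogonal for non-isomorphic $\Gamma$, they have variances $\aut(\Gamma)\{1+O(1/n)\}$, and
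\[
(S_n-\E S_n)/s_n=\sum_\Gamma\beta_n(\Gamma)T_n(\Gamma)
\]
with $\beta_n$ bounded in $\ell^2$. The restriction of $\beta_n$ to graphs with $k$ vertices is a scalar multiple of the image of $f_n$ under a fixed linear map. Hence the $\beta_n$ lie in a finite-dimensional subspace of $\ell^2$, and we may assume that they converge.

In a mixed moment $\E\prod_jT_n(\Gamma_j)$, a term vanishes if some node is covered exactly once. In the limit, only placements covering each node twice or not at all therefore contribute. By orthonormality, such a placement contributes $1$ if it matches the connected components in isomorphic pairs from different factors, and $0$ otherwise. This is Wick's formula. It shows that the $T_n(\Gamma)$ with $\Gamma$ connected converge jointly to independent Gaussian variables. It also shows that a general $T_n(\Gamma)$ differs by $o(1)$ in $L^2$ from the Wick polynomial in the variables of its components, which has degree at most $r$.

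For small $\eta>0$, we can thus approximate $(S_n-\E S_n)/s_n$ within $\eta^2$ in $L^2$, for large $n$, by a fixed finite combination of the $T_n(\Gamma)$. This combination converges in law to a Gaussian polynomial of degree at most $r$ with standard deviation at least $1/2$. Therefore
\[
\limsup_n\PP(|S_n-c_n|\le\varepsilon_n)\le\eta^2+Cr(4\eta)^{1/r}.
\]
Letting $\eta\to0$ gives a contradiction.
\end{proof}
The same proof applies when each $\xi_{ij}$ is replaced by a pair of independent uniform variables.

\subsection{Information about the latent variables}
Let $\Ent$ denote entropy and $h$ the entropy function of a Bernoulli variable. Put
\[
\ell_{ij}=X_{ij}\log W_{ij}+(1-X_{ij})\log(1-W_{ij}),\qquad L_n=\sum_{i<j\le n}\ell_{ij},
\]
and
\[
\iota_n=L_n-\log P_n(X^n),\qquad J_n=\E(\iota_n\mid\alpha,u),\qquad I_n=\E\iota_n=\Ent(X^n)-\tbinom n2\E h(W_{12}).
\]
Thus $J_n$ is the Kullback--Leibler divergence from $P_n$ of the law of $X^n$ given $(\alpha,u)$. The $\ell_{ij}$ have moments of all orders, because $t|\log t|^k$ is bounded on $[0,1]$. Part (a) of the next lemma is known \citep{ald85,jan13}.

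\begin{lemma}\label{lem:info}
For every exchangeable $P$,
\begin{enumerate}[\rm(a)]
\item $I_n/\binom n2$ decreases to zero;
\item the conditional probability that $X_{12}=1$, given the other ties of $X^n$, tends to $W_{12}$ in probability;
\item $\|\iota_n-J_n\|_2=o(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shearer's inequality gives $(n-2)\Ent(X^n)\le n\,\Ent(X^{n-1})$, which is the monotonicity in (a). Divide $[0,1]$ into $k$ equal intervals, and let $\phi_k$ be the average of $\phi$ over the resulting cubes. Conditioning on the intervals that contain $\alpha,u_1,\dots,u_n$ gives $\Ent(X^n)\le(n+1)\log k+\binom n2\int h(\phi_k)$. Since $\phi_k\to\phi$ in $L^1$, (a) follows.

Let $R_n$ be $\ell_{12}$ minus the logarithm of the conditional probability of the observed value of $X_{12}$ given the other ties of $X^n$. The chain rule for entropy gives $\E R_n\le I_n/\binom n2$, and $\E e^{-R_n}\le1$. Hence $\E(e^{-R_n}-1+R_n)\to0$, so $R_n\to0$ in probability. This implies (b). The fourth moments of $R_n$ are bounded, so also $\E R_n^2\to0$. Now $\iota_n-R_n$ does not depend on $X_{12}$, and the ties are independent given $(\alpha,u)$. The Efron--Stein inequality therefore yields $\E(\iota_n-J_n)^2\le\binom n2\E R_n^2$.
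\end{proof}

\section{Exponential random graph models and consistency}\label{sec:results}
For an unlabeled graph $U$ without isolated vertices, let $\sigma_U(x)$ be the number of subgraphs of $x$ isomorphic to $U$. For $r\ge2$, let $\cH_{r,n}$ be the space of functions of a network on $[n]$ spanned by the constants and the $\sigma_U$ with $v(U)\le r$. The \emph{ERGMs of order $r$} form the family $\cM_{r,n}$ of distributions $Q$ with $\log Q\in\cH_{r,n}$, that is,
\begin{equation}\label{eq:ergm}
Q(x)=\exp\Big\{\sum_{v(U)\le r}\nu_U\sigma_U(x)-\psi(\nu)\Big\}.
\end{equation}
We measure how well they reproduce an infinite exchangeable network by
\[
\delta_{r,n}(P)=\inf_{Q\in\cM_{r,n}}\tv(P_n,Q),\qquad\tv(P_n,Q)=\tfrac12\sum_x|P_n(x)-Q(x)|.
\]

\begin{theorem}\label{thm:main}
Let $P$ be a regular exchangeable distribution with mixing measure $\mu$. Then $\delta_{r,n}(P)\to0$ for some $r$ if and only if $P$ is a finite mixture of block models. More precisely:
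\begin{enumerate}[\rm(a)]
\item If $P$ is a finite mixture of block models, then for every $s>0$ there is an $r$ such that $\delta_{r,n}(P)=O(n^{-s})$.
\item For every $r$ there is a finite, possibly empty, set $\mathcal F$ of block models such that
\[
\liminf_n\delta_{r,n}(P)\ge1-\mu(\mathcal F).
\]
\item If $\mu$ gives no mass to the set of block models, then for every $r$ there is a $c>0$ such that $\mathrm{KL}(P_n\,\|\,Q)\ge cn$ for all large $n$ and all $Q\in\cM_{r,n}$.
\end{enumerate}
\end{theorem}

Applying (a) to finite sets of atoms of $\mu$ and comparing with (b), we obtain the exact formula
\[
\lim_{r\to\infty}\liminf_n\delta_{r,n}(P)=\lim_{r\to\infty}\limsup_n\delta_{r,n}(P)=1-\sum_\theta\mu(\{P^\theta\}),
\]
where the sum runs over the distinct block models.

The theorem can also be read as a statement about ERGMs alone. Let $\Pi_nQ_N$ be the distribution of the subnetwork on $[n]$ under $Q_N$. We call $(Q_n)$ \emph{asymptotically consistent} if $\sup_{N\ge n}\tv(\Pi_nQ_N,Q_n)\to0$. We call it \emph{tight} if the conditional log-odds of a tie, given the rest of the network, are bounded in probability under $Q_n$.

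\begin{coro}\label{cor:consistent}
A tight sequence $Q_n\in\cM_{r,n}$ is asymptotically consistent if and only if $\tv(Q_n,P_n)\to0$ for a finite mixture $P$ of regular block models. Every such mixture arises in this way for some $r$.
\end{coro}

The order in Theorem~\ref{thm:main}(a) must grow with $s$.

\begin{prop}\label{prop:lower}
Let $P$ be regular and not Erd\H{o}s--R\'enyi, and let $r\ge4$. Then there is a $c>0$ such that $\delta_{r,n}(P)\ge c\,n^{2-r/2}$ for all large $n$.
\end{prop}

In particular, a regular $P$ with $P_n\in\cM_{r,n}$ for infinitely many $n$ is Erd\H{o}s--R\'enyi. The case $r=4$ covers all models built from ties, two- and three-stars, triangles and four-cycles.

\begin{example}
The marginal beta model studied by \citet{lrs18} has $\logit W_{ij}=\beta_i+\beta_j$, with independent and identically distributed $\beta_i$. If their distribution has finite support, the model is asymptotically an ERGM of fixed order. Otherwise $\delta_{r,n}(P)\to1$ for every $r$.
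\end{example}

\begin{example}
Draw $p$ from a continuous distribution on $(0,1)$, and then an Erd\H{o}s--R\'enyi network with tie probability $p$. Then $P_n(x)$ depends only on the number of ties. Nevertheless $\delta_{r,n}(P)\to1$ for every $r$, since $\mu$ has no atoms.
\end{example}

\section{Exponential representation of block models}\label{sec:construction}
In this section we prove Theorem~\ref{thm:main}(a). We recognize the blocks by polynomials in the ties, as in the proof by \citet{ls08} that step graphons are finitely forcible, using a version of the similarity distance of \citet{ls07}. We then insert the estimated labels into the variational lower bound for the likelihood \citep{dpr08}. This bound is accurate on typical networks and never much too large on the others, which controls the normalizing constant.

\begin{lemma}\label{lem:flat}
Let $S\subset[0,1]^d$ be finite, $a\in S$ and $k\ge1$. There is a polynomial $\chi$ mapping $[0,1]^d$ into $[0,1]$ such that $\chi(t)=1\{a=b\}+O(|t-b|^k)$ for each $b\in S$.
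\end{lemma}
\begin{proof}
Put $\tau(t)=|t-a|^2/d$ and $\chi_0=(1-\tau)^m\prod_{b\ne a}\{1-\tau/\tau(b)\}^2$. For large $m$, this takes values in $[0,1]$ on the cube. It equals $1$ at $a$ and $0$ on the rest of $S$. Take $\chi=1-(1-\chi_0^k)^k$.
\end{proof}

Let $P=\sum_\theta\mu_\theta P^\theta$, where $\theta$ runs over an ordered finite set of distinct regular block models and all $\mu_\theta>0$. Fix $k\ge3(s+2)$ and put $\eta=n^{-s-2}$. We call $\chi$ a \emph{flat indicator} of $a$ in $S$. It turns an error $O(n^{-1/3})$ in its argument into an error $O(\eta)$.

\subsection{Recognizing the blocks}
Define
\[
d_{ij}=\frac1n\sum_l\Big\{\frac1n\sum_m(x_{im}-x_{jm})x_{lm}\Big\}^2,\qquad
d^\theta_{ab}=\sum_c\pi_c\Big\{\sum_e\pi_e(p_{ae}-p_{be})p_{ce}\Big\}^2.
\]
If $d^\theta_{ab}=0$, subtracting the inner sums for $c=a$ and $c=b$ gives $\sum_e\pi_e(p_{ae}-p_{be})^2=0$, so $a=b$. Call a triple $(\theta,z,x)$ \emph{typical} if all the differences
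\[
d_{ij}-d^\theta_{z_iz_j},\qquad\frac1n\sum_i1\{z_i=a\}-\pi_a,\qquad\frac1{n^2}\sum_{z_i=a,\,z_j=b}x_{ij}-\pi_a\pi_bp_{ab}
\]
are at most $n^{-1/3}$ in absolute value. By Hoeffding's inequality and a union bound, the triple drawn from the mixture is typical with probability at least $1-C\exp(-cn^{1/3})$.

Let $e_{ij}$ be the value at $d_{ij}$ of a flat indicator of $0$ in the set of all the $d^\theta_{ab}$, and put
\[
\mathbf t_{ij}=\Big(e_{ij},\ \frac1n\sum_le_{il},\ \frac1{n^2}\sum_{l,m}e_{il}x_{lm}e_{jm}\Big),\qquad
\mathbf t^\theta_{ab}=\big(1\{a=b\},\ \pi_a,\ \pi_a\pi_bp_{ab}\big).
\]
For a typical triple, $e_{ij}=1\{z_i=z_j\}+O(\eta)$ and $\mathbf t_{ij}=\mathbf t^\theta_{z_iz_j}+O(n^{-1/3})$. Let $\chi^\theta_{ab}$ be a flat indicator of $\mathbf t^\theta_{ab}$ in the set of all such points, for all components of the mixture. If $\theta$ has $q$ blocks, define
\[
\rho_\theta(v)=\prod_{a,b}\chi^\theta_{ab}(\mathbf t_{v_av_b}),\qquad v\in[n]^q.
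\]

Given a typical triple $(\theta_0,z,x)$, call the pair $(\theta,v)$ \emph{correct} if $\theta=\theta_0$ and $a\mapsto z_{v_a}$ is an automorphism. Then
\[
\rho_\theta(v)=1\{(\theta,v)\text{ is correct}\}+O(\eta).
\]
Indeed, a map between blocks that preserves all the $\mathbf t_{ab}$ is injective and preserves $\pi$ and $p$, so it is an isomorphism.

For large $n$, the network $x$ in a typical triple therefore determines $\theta$, and determines $z$ up to an automorphism. Let $P_n^*(x)$ be the probability that $X^n=x$ and the triple is typical. Since automorphisms preserve typicality,
\begin{equation}\label{eq:complete}
\begin{gathered}
P_n^*(x)=\mu_\theta\aut(\theta)P_\theta(x,z)\quad\text{for typical }(\theta,z,x),\\
\sum_x|P_n(x)-P_n^*(x)|\le C\exp(-cn^{1/3}).
\end{gathered}
\end{equation}
This is a form of the known equivalence of the observed and complete likelihoods \citep{bccz13}.

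\subsection{The approximating model}
For $v\in[n]^q$, define probability vectors $y_i$ on $[q]$ by
\[
y_{ia}=e_{iv_a}\prod_{b<a}(1-e_{iv_b})\quad(a<q),\qquad y_{iq}=\prod_{b<q}(1-e_{iv_b}),
\]
and put
\begin{multline*}
\mathcal L_\theta(v)=\log\{\mu_\theta\aut(\theta)\}+\sum_{i,a}y_{ia}\log\pi_a\\
+\sum_{i<j}\sum_{a,b}y_{ia}y_{jb}\{x_{ij}\log p_{ab}+(1-x_{ij})\log(1-p_{ab})\}.
\end{multline*}
This is an average of $\log\{\mu_\theta\aut(\theta)P_\theta(x,z')\}$ over labelings $z'$. Hence, for every $x$, it is $O(n^2)$ and at most $\log P_n(x)+C$. For a typical triple and a correct pair it equals $\log P_n^*(x)+O(n^2\eta)$.

Let $\bar\rho_\theta=n^{-q}\sum_v\rho_\theta(v)$. Let $\kappa_\theta$ be the value at $\bar\rho_\theta$ of a flat indicator of $\gamma_\theta=\aut(\theta)\prod_a\pi_a$ in $\{0,\gamma_\theta\}$. This indicator vanishes at $0$, so $\kappa_\theta/\bar\rho_\theta$ is a polynomial in $\bar\rho_\theta$. The weights
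\[
\omega_\theta(v)=n^{-q}\rho_\theta(v)\,\frac{\kappa_\theta}{\bar\rho_\theta}\prod_{\theta'<\theta}(1-\kappa_{\theta'})
\]
are nonnegative and have sum at most one, for every $x$. For a typical $(\theta_0,z,x)$ we have $\bar\rho_\theta=\gamma_\theta1\{\theta=\theta_0\}+O(n^{-1/3})$, so the correct pairs carry total weight $1-O(\eta)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $C_0$ with $P_n(x)\ge\exp(-C_0n^2)$ for all $n$ and $x$, and set
\[
H_n(x)=\sum_{\theta,v}\omega_\theta(v)\mathcal L_\theta(v)-C_0n^2\Big\{1-\sum_{\theta,v}\omega_\theta(v)\Big\}.
\]
This function is built from the $x_{ij}$ by a fixed number of linear combinations, products and summations over nodes. Expanding it and using $x_{ij}^2=x_{ij}$, we get a linear combination of homomorphism counts of graphs of bounded size. Thus $H_n\in\cH_{r,n}$ for an $r$ that does not depend on $n$.

We have $H_n(x)=\log P_n^*(x)+O(n^{-s})$ whenever $P_n^*(x)>0$, and $H_n(x)\le\log P_n(x)+C$ for all $x$. By \eqref{eq:complete}, $\sum_x|e^{H_n(x)}-P_n(x)|=O(n^{-s})$. Normalizing $e^{H_n}$ gives the required element of $\cM_{r,n}$.
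\end{proof}

\section{Graphons fitted by subgraph counts}\label{sec:identities}
We now fix $r$ and turn to necessity. A sequence $H_n\in\cH_{r,n}$ \emph{fits $P$ at scale $a_n$}, where $a_n\to\infty$, if
\[
H_n(X^n)-\log P_n(X^n)\prec a_n.
\]
This is much weaker than convergence in total variation, and it passes to a part of any mixture.
\begin{enumerate}[(P1)]\setcounter{enumi}{2}
\item Partition the range of $\alpha$ into countably many measurable sets $A$, and let $P^A$ be the distribution of $X$ given $\alpha\in A$. If $(H_n)$ fits $P$, then a subsequence fits some $P^A$ at the same scale.
\end{enumerate}
Indeed, along a subsequence the displayed relation holds conditionally on some $A$ of positive measure. Under $P^A$, the logarithm of $P_n^A(X^n)/P_n(X^n)$ is bounded in probability, because this ratio is bounded and its inverse has mean at most one.

\subsection{Rooted densities and projections}
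For a graph $F$ on $[r+2]$ in which $1$ and $2$ are not adjacent, let
\[
t_F(u_1,u_2)=\int\prod_{ij\in E(F)}W(u_i,u_j)\,du_3\cdots du_{r+2}.
\]
Let $\cV(W)$ be the span of these finitely many functions. Let $\cV^+(W)$ be the space of variables $A(u_1,u_2)+X_{12}B(u_1,u_2)$ with $A,B\in\cV(W)$.

For fixed $W$, and a square integrable function $Y$ of $(u_1,\dots,u_n,X^n)$ that is invariant under relabeling of the nodes, put
\begin{gather*}
Y^{[0]}=\E Y,\qquad Y^{[1]}(u_1)=\E(Y\mid u_1)-\E Y,\\
Y^{[2]}=\E(Y\mid u_1,u_2,X_{12})-Y^{[1]}(u_1)-Y^{[1]}(u_2)-\E Y.
\end{gather*}
The corresponding variables for all nodes and all pairs of nodes are projections of $Y$ on mutually orthogonal subspaces. Hence
\begin{equation}\label{eq:bessel}
\Var\,Y\ge n\|Y^{[1]}\|_2^2+\tbinom n2\|Y^{[2]}\|_2^2.
\end{equation}
For $H\in\cH_{r,n}$, the three projections lie in $\cV^+(W)$, with coefficients that depend on $H$ but not on $W$. Writing $\ell=\ell_{12}$, we also have
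\begin{equation}\label{eq:projL}
L_n^{[0]}=\tbinom n2\ell^{[0]},\qquad L_n^{[1]}=(n-1)\ell^{[1]},\qquad L_n^{[2]}=\ell^{[2]}.
\end{equation}

\subsection{Two logarithmic identities}

\begin{prop}\label{prop:identities}
If $(H_n)$ fits a regular $P$ at scale $n$, then with positive probability both $\log W$ and $\log(1-W)$ belong to $\cV(W)$.
\end{prop}
\begin{proof}
By (P3) we may assume one of two cases. In the first, $\logit W\notin\cV(W)$ almost surely. In the second, $\logit W$ is almost surely a combination of the $t_F$ with coefficients bounded by a constant $M$. Put $D_n=H_n(X^n)-L_n$ and $\Phi_n=\E(D_n\mid\alpha,u)$. The hypothesis says that $D_n+\iota_n\prec n$, so Lemma~\ref{lem:info}(c) gives
\begin{equation}\label{eq:DJ}
D_n+J_n\prec n.
\end{equation}

\emph{Step 1: resampling the ties.} Fix any $\alpha$ with $0<W<1$ almost everywhere for which \eqref{eq:DJ} holds conditionally along a subsequence. Such values exist by (P2). Let $D_n'$ be obtained by redrawing all the $\xi_{ij}$. This leaves $J_n$ unchanged, so $D_n-D_n'\prec n$ by (P1). The difference is of the form $S_n(f_n)$, where $f_n$ lies in the span of $\ell_{12}$, the monomials in the ties on $[r]$, and their redrawn copies. Lemma~\ref{lem:anti} gives
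\begin{equation}\label{eq:ties}
\|D_n-\Phi_n\|_2=2^{-1/2}\|D_n-D_n'\|_2=o(n).
\end{equation}
Now $(D_n-\Phi_n)^{[2]}=(X_{12}-W_{12})(B_n-\logit W)(u_1,u_2)$ for some $B_n\in\cV(W)$. By \eqref{eq:bessel},
\[
\int W(1-W)(B_n-\logit W)^2\to0.
\]
The weight $W(1-W)$ is positive, and finite-dimensional subspaces are closed. Hence $\logit W\in\cV(W)$, and we are in the second case.

\emph{Step 2: the information is $O(n\log n)$.} We let $\alpha$ be random again. Choose, measurably in $\alpha$, a point of a grid of mesh $1/n$ in the cube of coefficients whose combination of the $t_F$ is within $C/n$ of $\logit W$ in $L^2$. This point has entropy $O(\log n)$. Reveal it, and then reveal the ties $X_{jk}$, $j<k$, ordered first by $k$ and then by $j$.

When $X_{jk}$ is reached, all other ties among the nodes $1,\dots,j,k$ are known. For $j>r$, estimate $t_F(u_j,u_k)$ by averaging the corresponding product of ties over all injective placements of the remaining vertices of $F$ in $[j-1]$. Given $(\alpha,u_j,u_k)$, this estimate is unbiased and has variance $O(1/j)$, since disjoint placements are independent. We thus estimate $\logit W_{jk}$ with mean square error $O(1/j)$. For $j\le r$ the estimate $0$ does the same.

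The divergence between Bernoulli laws with log-odds $a$ and $b$ is at most $(a-b)^2/8$. The conditional entropy of $X_{jk}$, given what has been revealed, is therefore at most $\E h(W_{12})+O(1/j)$. Summing gives $I_n=O(n\log n)$. With $n'=n-\lceil n^{2/3}\rceil$, Lemma~\ref{lem:info}(a) now yields
\begin{equation}\label{eq:increment}
I_n-I_{n'}\le I_n\Big\{1-\tbinom{n'}2\big/\tbinom n2\Big\}=o(n).
\end{equation}

\emph{Step 3: resampling the nodes.} Divide $[0,1]$ into $m=\lceil\log n\rceil$ equal cells, and draw an infinite sequence of independent uniform points in each cell. Independently, draw three independent multinomial vectors $N,N',N^\circ$ with equal cell probabilities and totals $n,n,n'$. Let the sample $u$ consist of the first $N_a$ points of each cell $a$, and define $u'$ and $u^\circ$ in the same way from $N'$ and $N^\circ$. Up to order, each of the three is a sample of independent uniform points. Given the sequences, $u$ and $u'$ are independent and identically distributed.

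By Hoeffding's inequality, $u^\circ$ is contained in $u$ except with probability at most $2m\exp\{-n^{1/3}/(2m^2)\}$. When it is, $J_n(u)\ge J_{n'}(u^\circ)$, because marginalization does not increase divergence. Also $0\le J_n\le Cn^2$, since $\logit W$ is bounded. Hence \eqref{eq:increment} gives $\E|J_n(u)-J_{n'}(u^\circ)|=o(n)$. The same holds for $u'$, so
\begin{equation}\label{eq:JJ}
\E|J_n(u)-J_n(u')|=o(n).
\end{equation}

Use (P2) to fix $\alpha$ and a subsequence for which \eqref{eq:DJ} and \eqref{eq:JJ} hold conditionally. Then \eqref{eq:ties} holds as well, so $\Phi_n+J_n\prec n$. By (P1) and \eqref{eq:JJ},
\[
\Phi_n(u)-\Phi_n(u')\prec n.
\]
Let $s_n^2=\Var\,\Phi_n$, and suppose that $s_n\ge cn$ along a subsequence. The Hoeffding decomposition of the $U$-statistic $\Phi_n$ gives $s_n^2=\sum_{k=1}^r\binom nk\|g_{n,k}\|_2^2$, where each degenerate kernel $g_{n,k}$ lies in a fixed finite-dimensional space. Conditioning on $N$ replaces $g_{n,k}$ by its average over products of cells. Since $m\to\infty$, this changes it by $o(\|g_{n,k}\|_2)$. Thus $\bar\Phi_n(N)=\E\{\Phi_n(u)\mid N\}$ satisfies $\|\Phi_n(u)-\bar\Phi_n(N)\|_2=o(s_n)$, and so
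\[
\bar\Phi_n(N)-\bar\Phi_n(N')\prec s_n.
\]
The two terms are independent. There are therefore constants $c_n$ with $\bar\Phi_n(N)-c_n\prec s_n$, and hence $\Phi_n-c_n\prec s_n$. Lemma~\ref{lem:anti} then gives $s_n=o(s_n)$, which is absurd. We conclude that $s_n=o(n)$.

\emph{Step 4: conclusion.} Together with \eqref{eq:ties}, this shows that $\Var\,D_n=o(n^2)$. By \eqref{eq:bessel} and \eqref{eq:projL}, we have $H_n^{[2]}\to\ell^{[2]}$ and $H_n^{[1]}/(n-1)\to\ell^{[1]}$ in $L^2$. As $\cV^+(W)$ is closed and contains the constants, it contains $\ell$. Both values of $X_{12}$ have positive conditional probability, and substituting them gives the two identities.
\end{proof}

\section{Solutions of the logarithmic identities}\label{sec:rigidity}
The two identities express $W$ and $1-W$ as exponentials of polynomials in the rows of $W$. They extend $W$ to a holomorphic function that omits the values $0$ and $1$. We show that this leaves room for only finitely many rows.

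\subsection{Tools from complex analysis}
We use the following standard facts on reduced complex spaces \citep{gr84}. Arbitrary intersections of analytic subsets are analytic, and the irreducible components form a locally finite family of closed sets. In an irreducible space the maximum principle holds, and the complement of a proper analytic subset, such as the singular set, is connected and dense. By resolution of singularities \citep{bm97}, an irreducible space with a countable base is the image of a connected complex manifold under a proper holomorphic map. All our spaces have a countable base.

We also use Landau's theorem in the form given by \citet{hem79}. There is an absolute constant $A$ such that every holomorphic function $F$ on the unit disc $\DD$ that omits $0$ and $1$ satisfies
\begin{equation}\label{eq:landau}
|F'(0)|\le2|F(0)|\big(\big|\log|F(0)|\big|+A\big).
\end{equation}
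For $a\in\CC\setminus\{0,1\}$, put $\lambda(a)=\max(|a|,|a|^{-1},|1-a|^{-1})$. The quotient in the next lemma is an auxiliary function of a kind familiar from value distribution theory.

\begin{lemma}\label{lem:landau}
Let $Y$ be an irreducible complex space, $S\subset Y$ compact, and $\gamma:\DD\to Y$ holomorphic. There is a constant $C$ with the following property. If $a\ne0,1$, the functions $G,\tilde G$ are holomorphic on $Y$ and vanish at $\gamma(0)$, and $F=ae^G=1-(1-a)e^{\tilde G}$, then
\[
\sup_S\big(|G|+|\tilde G|\big)\le C\{1+\log\lambda(a)\},\qquad
\left|\frac{(F\circ\gamma)'(0)^3}{a^2(1-a)^2}\right|\le C\lambda(a)^{-1/2}.
\]
\end{lemma}
\begin{proof}
The function $F$ omits $0$ and $1$. For the first bound, resolution of singularities allows us to assume that $Y$ is a connected manifold, which we equip with a Hermitian metric. The points of $S$ can be joined to $\gamma(0)$ by paths of bounded length inside a fixed compact set. Along these paths, \eqref{eq:landau} applied in coordinate discs gives $|dG|\le C(1+|\log|a||+|G|)$. Gronwall's inequality bounds $G$, and the same argument for $1-F$ bounds $\tilde G$.

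Applying \eqref{eq:landau} to $F\circ\gamma$ and $1-F\circ\gamma$ gives
\[
|(F\circ\gamma)'(0)|\le C\min(|a|,|1-a|)\{1+\log\lambda(a)\}.
\]
The second bound follows, because $\min(|a|,|1-a|)/\max(|a|,|1-a|)^2\le4/\lambda(a)$.
\end{proof}

The theorem of \citet{ax71} states that if $y_1,\dots,y_k\in t\,\CC[[t]]$ are linearly independent over $\mathbb Q$, with $k\ge1$, then $\CC(y_1,\dots,y_k,e^{y_1},\dots,e^{y_k})$ has transcendence degree at least $k+1$ over $\CC$. We need the following standard consequence.

\begin{lemma}\label{lem:ax}
Let $R_1,\dots,R_d$ be polynomials on $\CC^d$. Every solution of the system $\zeta_j=\exp R_j(\zeta)$, $j=1,\dots,d$, is isolated.
\end{lemma}
\begin{proof}
Otherwise the solution set contains a nonconstant holomorphic germ $\zeta(t)$. Put $y_j(t)=R_j(\zeta(t))-R_j(\zeta(0))$, so that $\zeta_j(t)=\zeta_j(0)e^{y_j(t)}$. After renumbering, let $y_1,\dots,y_k$ be a maximal subfamily that is linearly independent over $\mathbb Q$; then $k\ge1$. All the $\zeta_j$ are algebraic over $\CC(e^{y_1},\dots,e^{y_k})$, and hence so are all the $y_j$. This contradicts Ax's theorem.
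\end{proof}

\subsection{Rigidity}

\begin{prop}\label{prop:rigid}
Let $W$ be a graphon with $0<W<1$ almost everywhere. If $\log W$ and $\log(1-W)$ belong to $\cV(W)$, then $W$ is almost everywhere equal to a step function.
\end{prop}
\begin{proof}
\emph{Step 1: a complex space containing the rows.} Let $L^2=L^2([0,1];\CC)$ and $w_u=W(u,\cdot)$. For $f,g\in L^2$, define $t_F(f,g)$ by replacing each factor $W(u_1,u_i)$ in $t_F$ with $f(u_i)$, and each factor $W(u_2,u_i)$ with $g(u_i)$. This is a continuous polynomial on $L^2\times L^2$, and it has two further properties:
\begin{enumerate}[(i)]
\item $f\mapsto t_F(f,w_\cdot)$ is a continuous polynomial map from $L^2$ into $L^\infty$;
\item if $f_k\to f$ weakly, then $t_F(f_k,g)\to t_F(f,g)$ for each $g$, because the tensor powers of $f_k$ converge weakly.
\end{enumerate}
By hypothesis, there are linear combinations $A_1,A_0$ of these polynomials such that, almost everywhere,
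\[
W(u,u')=\exp A_1(w_u,w_{u'}),\qquad1-W(u,u')=\exp A_0(w_u,w_{u'}).
\]

Consider the closed set
\[
\cZ=\{f\in L^2:f(u)=\exp A_1(f,w_u)\text{ for almost all }u\}.
\]
By (i), the right side of the equation is holomorphic in $f$, and its derivative is a bounded operator from $L^2$ to $L^\infty$. Such an operator is Hilbert--Schmidt on $L^2$. The Fredholm alternative and the implicit function theorem show that $\cZ$ is locally an analytic subset of a finite-dimensional submanifold of $L^2$. Thus $\cZ$ is a complex space. By (ii) and dominated convergence, weakly convergent sequences in $\cZ$ converge in norm. Closed bounded subsets of $\cZ$ are therefore compact.

Let $K$ be the support in $L^2$ of the law of $w_u$, for uniform $u$. It is a compact subset of $\cZ$, and we must show that it is finite. Let $\bar K$ be the set of common zeros in $\cZ$ of all holomorphic functions on $L^2$ that vanish on $K$. The identity
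\begin{equation}\label{eq:unit}
e^{A_1(f,g)}+e^{A_0(f,g)}=1
\end{equation}
holds on $K\times K$ by continuity. It extends to $\bar K\times\bar K$, one variable at a time. Only finitely many irreducible components $Y_1,\dots,Y_m$ of $\bar K$ meet $K$. Suppose that $K$ is infinite. Then one of these components, say $Y$, has positive dimension.

Partition $[0,1]$, up to a null set, into measurable sets $\Omega_l$ with $w_u\in K\cap Y_l$ for $u\in\Omega_l$. Call $l$ \emph{active} if $A_1(f,\cdot)$ is nonconstant on $Y_l$ for some $f\in Y$, and \emph{passive} otherwise. For active $l$, choose a holomorphic $\gamma_l:\DD\to Y_l$ such that $A_1(f,\gamma_l(\cdot))$ has nonzero derivative at $0$ for some $f\in Y$, and put $g_l=\gamma_l(0)$. For passive $l$, choose any $g_l\in Y_l$. Let $\Omega$ be the union of the active $\Omega_l$. Every $f\in Y$ has the form
\begin{equation}\label{eq:split}
f=v+\sum_{l\text{ passive}}\zeta_l1_{\Omega_l},\qquad v=f1_\Omega,\qquad\zeta_l=\exp A_1(f,g_l).
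\end{equation}
In the next two steps we show that $v$ is constant on $Y$. For this we may assume that some index is active.

\emph{Step 2: eliminating the passive coordinates.} In this step and the next, $l$ runs over the active indices, and $\Gamma$ is the disjoint union of the corresponding $Y_l$. For $i=0,1$, consider the function on $\Gamma$ given by $A_i(f,g)-A_i(f,g_l)$ for $g\in Y_l$. Substitute \eqref{eq:split} and expand in powers of $\zeta$. Both functions become linear combinations of a fixed finite list of functions $T_j(v,\cdot)$ on $\Gamma$. On each $Y_l$, the function $T_j(v,g)$ is given by a continuous polynomial in $(v,g)$, vanishes at $g_l$, and has properties (i) and (ii).

Let $k\ge1$ be the largest dimension of the span of the $T_j(v,\cdot)$ as $f$ ranges over $Y$. After renumbering, there are points $h_1,\dots,h_k\in\Gamma$ such that
\[
\Delta(v)=\det\{T_j(v,h_i)\}_{i,j\le k}
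\]
is not identically zero on $Y$. For any $v\in L^2(\Omega)$, $a_l\in\CC\setminus\{0,1\}$ and $b,\tilde b\in\CC^k$, define functions on $\Gamma$ by
\[
F=a_l\exp\sum_{j\le k}b_jT_j(v,\cdot),\qquad\tilde F=(1-a_l)\exp\sum_{j\le k}\tilde b_jT_j(v,\cdot)\qquad\text{on }Y_l.
\]
Let $\cZ'$ be the set of all $(v,a,b,\tilde b)$ such that
\[
F+\tilde F=1\ \text{ on }\Gamma,\qquad v(u)=F(w_u)\ \text{ for almost all }u\in\Omega,
\]
where $w_u$ is regarded as a point of $Y_l$ when $u\in\Omega_l$. As in Step 1, the second equation defines a complex space, and the first cuts out an analytic subset of it.

\emph{Step 3: the maximum principle.} On $\cZ'$ put $\Lambda=\prod_l\lambda(a_l)$, and consider the holomorphic function
\[
\Psi=\Delta(v)\prod_l\left\{\frac{(F\circ\gamma_l)'(0)^3}{a_l^2(1-a_l)^2}\right\}^{N}.
\]
Apply Lemma~\ref{lem:landau} on $Y_l$, taking for $S$ the set $K\cap Y_l$ together with those $h_i$ that lie in $Y_l$. The first bound gives $\|v\|_\infty\le C\Lambda^C$, and hence $|\Delta(v)|\le C\Lambda^C$ with a larger constant. By the second bound, we can choose the positive integer $N$ so that
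\[
|\Psi|\le C/\Lambda\quad\text{and}\quad|\Psi|\le C|\Delta(v)|\qquad\text{on }\cZ'.
\]

We claim that the set $\{|\Psi|\ge\varepsilon\}$ is compact for every $\varepsilon>0$. On this set $\Lambda$ is bounded, so the $a_l$ stay in a compact subset of $\CC\setminus\{0,1\}$ and $v$ is bounded. The sums $\sum_jb_jT_j(v,h_i)$ and $\sum_j\tilde b_jT_j(v,h_i)$ are bounded by Lemma~\ref{lem:landau}, and $|\Delta(v)|\ge\varepsilon/C$. By Cramer's rule, $b$ and $\tilde b$ are bounded. Any sequence in the set thus has a subsequence along which $(a,b,\tilde b)$ converges and $v$ converges weakly. By (ii) and the equation $v(u)=F(w_u)$, the convergence of $v$ is in norm. This proves the claim.

If $\Psi$ is not identically zero on an irreducible component of $\cZ'$, then $|\Psi|$ attains its maximum there, so $\Psi$ is a nonzero constant on that component. The component is then compact. All continuous linear functionals are constant on it, so it is a point. Consequently the set $\{\Psi\ne0\}$ is discrete.

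Let $Y^\circ$ be the set of $f\in Y$ for which $\Delta(v)\ne0$ and each $A_1(f,\gamma_l(\cdot))$ has nonzero derivative at $0$. It is the complement of a proper analytic subset of $Y$, so it is connected and dense. For $f\in Y^\circ$, the functions $T_1(v,\cdot),\dots,T_k(v,\cdot)$ form a basis of the span of all the $T_j(v,\cdot)$. With $a_l=\exp A_1(f,g_l)$, it follows from \eqref{eq:unit} that there are unique $b,\tilde b$ such that $F=\exp A_1(f,\cdot)$ and $\tilde F=\exp A_0(f,\cdot)$ on $\Gamma$. By Cramer's rule they depend continuously on $f$. We have obtained a continuous map from $Y^\circ$ into the discrete set $\{\Psi\ne0\}\subset\cZ'$. It must be constant, so $v$ is constant on $Y^\circ$, and hence on $Y$.

\emph{Step 4: conclusion.} With $v$ fixed, \eqref{eq:split} shows that $f\mapsto\zeta$ is a continuous injection of $Y$ into the solution set of a system $\zeta_l=\exp R_l(\zeta)$, where the $R_l$ are polynomials. This set is discrete by Lemma~\ref{lem:ax}, and it is a single point if no index is passive. As $Y$ is connected and has positive dimension, this is impossible. Thus $K$ is finite, and $W(u,u')=\exp A_1(w_u,w_{u'})$ is a step function.
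\end{proof}

\section{Consistent systems of exponential random graph models}\label{sec:consistent}

\subsection{Mixtures of block models}
It remains to exclude infinite mixtures of block models. For this we use a third logarithmic identity, which involves the block weights and becomes visible at scale $\sqrt n$.

\begin{lemma}\label{lem:finite}
A sequence $H_n\in\cH_{r,n}$ fits only finitely many regular block models at scale $\sqrt n$.
\end{lemma}
\begin{proof}
Suppose that it fits distinct models $\theta_1,\theta_2,\dots$. Under each of them, \eqref{eq:complete} shows that $\log P^\theta_n(X^n)-\log P_\theta(X^n,Z)$ is bounded in probability. Put $\tau(u_i)=\log\pi_{Z_i}$. Then Lemma~\ref{lem:anti} gives
\[
\Big\|H_n-L_n-\sum_i\tau(u_i)\Big\|_2=o(\sqrt n).
\]
By \eqref{eq:bessel} and \eqref{eq:projL}, each of the following tends to zero under every $\theta_j$:
\[
H_n^{[2]}-\ell^{[2]},\qquad H_n^{[1]}-(n-1)\ell^{[1]}-\tau^{[1]},\qquad\frac1n\Big\{H_n^{[0]}-\tbinom n2\ell^{[0]}\Big\}-\tau^{[0]}.
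\]

Fix $k$. Let $\cV_k^+$ be the space of $k$-tuples obtained by evaluating one combination of the $t_F$ and the $X_{12}t_F$ at the step graphons of $\theta_1,\dots,\theta_k$. This space is finite-dimensional and contains the projections of $H_n$. It therefore contains $\ell^{[2]}$. Dividing the last two expressions by $n$ shows that it contains $\ell^{[1]}$ and $\ell^{[0]}$. The expressions themselves then show that it contains $\tau^{[1]}$ and $\tau^{[0]}$. Thus $\ell$ and $\tau(u_1)$ belong to $\cV_k^+$.

As $k$ grows, the coefficient vectors representing $\ell$ and $\tau(u_1)$ form a decreasing sequence of nonempty affine subspaces of a finite-dimensional space. One choice of coefficients therefore works for all the $\theta_j$. Since $0\le t_F\le1$, the numbers $\log\pi_a$ are bounded below uniformly in $j$. Hence infinitely many of the $\theta_j$ have the same number $q$ of blocks.

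For $q$ blocks, the values of $t_F$ are polynomials in $\zeta=(\pi_a,p_{ab})_{a\le b}$. The representations of $\tau$, and of $\ell$ at $X_{12}=1$, express the logarithm of each coordinate of $\zeta$ as a fixed polynomial in $\zeta$. The resulting system has infinitely many solutions in the unit cube, and so has a solution that is not isolated. This contradicts Lemma~\ref{lem:ax}.
\end{proof}

\begin{lemma}\label{lem:nonatomic}
If $\mu$ has no atoms and is concentrated on regular block models, then no sequence $H_n\in\cH_{r,n}$ fits $P$ at scale $\sqrt n$.
\end{lemma}
\begin{proof}
Suppose that $(H_n)$ does. By (P3) we may assume that the number of blocks is fixed. There is a grid of $n^{O(1)}$ parameter values such that, for each $\theta$, the numbers $\pi_a$, $p_{ab}$ and $1-p_{ab}$ are at most $1+n^{-2}$ times their counterparts at some grid point. If $R_n$ is the uniform mixture of the network distributions over this grid, then $P_n^\theta\le n^CR_n$ for all $\theta$. Hence
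\[
\E\log\frac{P_n^\alpha(X^n)}{P_n(X^n)}\le\E\log\frac{P_n^\alpha(X^n)}{R_n(X^n)}=O(\log n).
\]
The negative part of the logarithm on the left has mean at most one. It follows that $H_n(X^n)-\log P_n^\alpha(X^n)\prec\sqrt n$.

Take any subsequence of $(H_n)$. By (P2), for each $\alpha$ in a set of positive measure, some further subsequence fits $P^\alpha$ at scale $\sqrt n$. As $\mu$ has no atoms, we can successively choose distinct block models and nested subsequences that fit them. The diagonal subsequence contradicts Lemma~\ref{lem:finite}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Write $\mathrm{ov}(P_n,Q)=\sum_x\min\{P_n(x),Q(x)\}=1-\tv(P_n,Q)$. For $t>0$, the networks with $|\log Q(x)-\log P_n(x)|>t$ contribute at most $2e^{-t}$ to this sum. So if $\mathrm{ov}(P_n,Q_n)$ is bounded away from zero, with $Q_n\in\cM_{r,n}$, then $\log Q_n$ fits $P$ at every scale tending to infinity.

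Choose $Q_n\in\cM_{r,n}$ along a subsequence so that $\tv(P_n,Q_n)\to\liminf_n\delta_{r,n}(P)$. Decompose $P=\sum_{j\ge0}\mu_jP^j$, omitting terms of weight zero. Here $P^0$ comes from the restriction of $\mu$ to the complement of the set of block models, $P^1$ comes from the non-atomic part of $\mu$ on block models, and $P^2,P^3,\dots$ are the block models that are atoms of $\mu$. We may assume that $\mathrm{ov}(P_n^j,Q_n)$ converges for every $j$.

The limit is zero for $j=0$ by Propositions~\ref{prop:identities} and~\ref{prop:rigid}, and for $j=1$ by Lemma~\ref{lem:nonatomic}. By Lemma~\ref{lem:finite}, it is positive only for a finite set $\mathcal F$ of the remaining models. Since
\[
\mathrm{ov}(P_n,Q_n)\le\sum_j\min\{\mu_j,\mathrm{ov}(P_n^j,Q_n)\},
\]
dominated convergence gives (b).

If (c) failed, we would have $\mathrm{KL}(P_n\,\|\,Q_n)=o(n)$ along a subsequence, for some $Q_n\in\cM_{r,n}$. As $\E|\log P_n(X^n)-\log Q_n(X^n)|\le\mathrm{KL}(P_n\,\|\,Q_n)+2$, the sequence $\log Q_n$ would fit $P$ at scale $n$. This contradicts Propositions~\ref{prop:identities} and~\ref{prop:rigid}.
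\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consistent}]
Suppose that $\tv(Q_n,P_n)\to0$ for a finite mixture $P$ of regular block models. Then $(Q_n)$ is asymptotically consistent by the triangle inequality. The conditional tie probabilities under $P_n$ are bounded away from $0$ and $1$, and those under $Q_n$ differ from them by $O(\tv(Q_n,P_n))$ in mean. Thus $(Q_n)$ is tight. With Theorem~\ref{thm:main}(a), this also proves the last assertion.

Conversely, let $(Q_n)$ be tight and asymptotically consistent. Along a subsequence of $N$, all the marginals $\Pi_nQ_N$ converge to those of an infinite exchangeable $P$, and then $\tv(Q_n,P_n)\to0$. By Theorem~\ref{thm:main}, it suffices to show that $P$ is regular.

Consider the convex function $g_\varepsilon(t)=\max\{0,1-\min(t,1-t)/\varepsilon\}$. By tightness, the mean of $g_\varepsilon$ at the conditional tie probability under $Q_N$ is at most some $\eta(\varepsilon)$, which does not depend on $N$ and tends to zero with $\varepsilon$. By Jensen's inequality the same bound holds under $\Pi_nQ_N$, and by continuity it holds under $P_n$. Lemma~\ref{lem:info}(b) now gives $\PP(W_{12}\in\{0,1\})\le\E g_\varepsilon(W_{12})\le\eta(\varepsilon)$ for all $\varepsilon>0$.
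\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $a_n=n^{2-r/2}\le1$. Suppose that $\tv(P_n,Q_n)=o(a_n)$ along a subsequence, where $Q_n$ is of the form \eqref{eq:ergm}. By Theorem~\ref{thm:main}(b), $P$ is a finite mixture of block models. Fix a component $\theta$. By \eqref{eq:complete}, the variable
\[
D_n=\log Q_n(X^n)-\log\{\mu_\theta\aut(\theta)P_\theta(X^n,Z)\}
\]
is $o(a_n)$ in probability under $\theta$. Lemma~\ref{lem:anti} gives $\|D_n\|_2=o(a_n)$. We can therefore fix labelings $z$, with all blocks of size at least $cn$, for which the conditional $L^2$ norm of $D_n$ is $o(a_n)$.

Write $p_e=p_{z_iz_j}$ for $e=ij$. Expand $D_n$ in the orthogonal monomials $\prod_{e\in B}(x_e-p_e)$, where $B$ is a set of pairs covering $v(B)\le r$ nodes. These have norms bounded below, so the squares of the coefficients have sum $o(a_n^2)$. For $|B|\ge2$ the coefficient is
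\[
\nu_B+\sum_{B'\supsetneq B}\nu_{B'}\prod_{e\in B'\setminus B}p_e,
\]
where $\nu_B$ is the parameter of the isomorphism class of $B$.

We claim that $\nu_B=o(n^{2-v(B)})$ for $|B|\ge2$, and argue by downward induction on $|B|$. There are $O(n^{v(B')-v(B)})$ sets $B'\supset B$ in each isomorphism class, so the sum over $B'$ is $o(n^{2-v(B)})$. The root mean square of the coefficients over all copies of $B$ is $o(a_nn^{-v(B)/2})$, which is also $o(n^{2-v(B)})$. This proves the claim.

If $\nu_1$ is the parameter of the tie count, the coefficient of a single pair $e$ is now $\nu_1-\logit p_e+o(1)$. Its root mean square over the pairs joining blocks $a$ and $b$ tends to zero. Hence $\nu_1\to\logit p_{ab}$ for all $a,b$ and all components $\theta$, and $P$ is Erd\H{o}s--R\'enyi.
\end{proof}

\section{Discussion}
We have shown that, among regular exchangeable networks, the finite mixtures of block models are exactly those that are asymptotically ERGMs of fixed order. The failure of exact consistency found by \citet{sr13} and \citet{lrs18} thus persists for every fixed list of subgraph counts and every choice of size-dependent parameters. Asymptotic consistency can be achieved, but an ERGM that achieves it cannot be distinguished from a model with finitely many latent classes.

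The proof of Theorem~\ref{thm:main}(b) uses the exponent of the model only up to an error that is $o(\sqrt n)$ in probability. It therefore also covers some statistics of unbounded order. If $W$ is bounded away from zero, then with high probability all degrees and numbers of shared partners are linear in $n$. The geometrically weighted statistics of \citet{sprh06}, with fixed decay rates, then differ from elements of $\cH_{2,n}$ by exponentially small amounts. Adding them with polynomially bounded coefficients does not change the conclusion. Markov graphs with unrestricted parameters for stars of all sizes are not covered.

We do not know whether regularity can be dropped. For directed networks some such assumption is needed: the uniformly random transitive tournament is consistent, is a limit of ERGMs of order three, and is not a mixture of block models. Finally, the order produced by the construction in Section~\ref{sec:construction} is large. Proposition~\ref{prop:lower} shows that a nontrivial block model requires order at least five, and finding the smallest sufficient order remains open.

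\end{document}
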